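\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\calclayout

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\lto{\longrightarrow}
\newcommand\id{\operatorname{Id}}
\newcommand\map{\operatorname{map}}
\newcommand\Cone{\operatorname{Cone}}
\newcommand\Tot{\operatorname{Tot}}
\newcommand\ms{\mathcal S}
\newcommand\mf{\mathcal F}
\newcommand\mg{\mathcal G}
\newcommand\mt{\mathcal T}
\newcommand\mn{\mathcal N}
\newcommand\mbz{\mathbb Z}
\newcommand\mbq{\mathbb Q}
\newcommand\mba{\mathbb A}
\newcommand\hz{\widehat{\mathbb Z}}

\begin{document}

\begin{abstract}
We prove that the graded center of the homotopy category of finite
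spectra is the ring of stable homotopy groups of spheres. For the
category of all spectra this holds modulo phantom maps, but fails in
general, contrary to a conjecture of Hovey.
\end{abstract}

\title{On the center of the stable homotopy category}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The stable homotopy groups of the sphere spectrum $S$ act on the stable
homotopy category $\ms$. An element $a\in\pi_{-t}S$ yields maps
$a\wedge X\colon X\to\Sigma^tX$ which are natural in $X$, and this
gives a morphism of graded rings $\pi_{-*}S\to Z^*(\ms)$ into the graded
center. Evaluation at $S$ is a left inverse. The problem is to decide
whether there are further natural transformations.

This question appears in Hovey's list of problems in algebraic topology
\cite{ho}. He asks for the endomorphisms of the identity functor, and
more generally for the natural transformations of any degree, with
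$\pi_*S$ as the conjectural answer. For homotopy coherent natural
transformations this answer follows from the universal property of
spectra; see \cite{fra} and \cite[\S1.4.4]{lu}. For the homotopy
category, the only result we know is conditional: Freyd's generating
hypothesis \cite{fre} implies that a natural transformation which
vanishes on the spheres vanishes on all finite spectra. In algebra the
analogous statement often fails. Krause and Ye \cite{ky} computed
several graded centers and found infinitely many elements that vanish
on a generator, even for the perfect complexes over $\mbz$. We refer to
\cite{li} for related examples from modular representation theory.

In this article we show that the conjectural answer is correct for
finite spectra and wrong for all spectra. The generating hypothesis is
not used. Here is an outline.

In \S2 we prove that $Z^*(\mf)\cong\pi_{-*}S$ for the category $\mf$ of
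finite spectra. The starting point is the idea of
\cite[Proposition~2.7]{ky}, where a natural transformation is extended
to a larger category by approximating each object with its truncations.
We apply it twice, first with skeleta and then with Postnikov sections.
Together with a vanishing theorem of Lin and Margolis, this extends any
natural transformation on $\mf$ to homotopy coherent cubes of finite
spectra. On suitable cubes it is determined by its value at one object.

In \S3 we compute the graded center of every thick subcategory of finite
$p$-local spectra. In particular, $v_n$-self maps cannot be chosen
naturally.

In \S4 we turn to all spectra. We obtain
$Z^*(\ms)=\pi_{-*}S\oplus\mn^*$, where $\mn^*$ is a square zero ideal of
natural phantom maps. Then we embed the uncountable group $\hz/\mbz$ into
$\mn^1$, which disproves the conjecture since $\pi_{-1}S=0$. Our methods
do not determine $\mn^*$. In particular, we do not know whether
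$\mn^0=0$, so the degree zero part of Hovey's question is answered here
only for finite spectra and modulo phantom maps.

\section{Finite spectra}

We write $[X,Y]$ for the morphisms in a homotopy category, and
$\Sigma X=S^1\wedge X$.

\begin{defn}
The graded center of a triangulated category $\mt$ is the graded ring
$Z^*(\mt)$ in which $Z^t(\mt)$ is formed by the natural transformations
$z\colon\id\to\Sigma^t$ with $z\Sigma=(-1)^t\Sigma z$.
\end{defn}

It is convenient to replace $\Sigma^t=S^t\wedge-$ by the smash product
with any finite spectrum. Note that the following theorem assumes no
compatibility with $\Sigma$.

\begin{thm}\label{main}
Let $B$ be a finite spectrum. Every natural transformation
$z\colon\id\to B\wedge-$ of functors $\mf\to\mf$ has the form
$z_X=b\wedge X$ for a unique $b\in\pi_0B$. In particular,
\[Z^*(\mf)\cong\pi_{-*}S,\]
and the endomorphism ring of the identity functor of $\mf$ is $\mbz$.
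\end{thm}

The proof takes several steps. Until the last one we assume that $B$ is
\emph{torsion}, that is, $m\cdot\mathrm{id}_B=0$ for some $m\ge1$. We
abbreviate $B\wedge X$ to $BX$, and similarly for morphisms.

For a finite poset $I$, let $\ms(I)$ be the homotopy category of the
stable $\infty$-category of functors from $I$ to spectra. Its objects
are called diagrams, and $\map(X,Y)$ denotes the mapping spectrum. Smash
products and Postnikov sections of diagrams are formed pointwise. A
diagram is \emph{finite} if its values are finite spectra. It is of
\emph{finite type} if its values are bounded below and have finitely
generated homotopy groups. It is \emph{bounded} if it is of finite type
and its values have only finitely many nonzero homotopy groups. We
denote by $\mf(I)\subseteq\mg(I)$ the full subcategories of finite
diagrams and diagrams of finite type.

We need the following theorem of Margolis \cite{ma} and Lin \cite{lin}:
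\begin{equation}\label{lin}
\map(H\mbz/p,W)=0\quad\text{for every prime $p$ and every finite
spectrum $W$.}
\end{equation}

\begin{lem}\label{basic}
Let $X$ be a finite diagram.
\begin{enumerate}
\item The functor $[X,-]$ takes sequential homotopy colimits to
colimits. There is an integer $N$ such that $[X,Y]=0$ whenever all
values of $Y$ are $N$-connected.
\item If $Y$ is of finite type, then the group $[X,BY]$ is finite.
\item If $Y$ is bounded, then $\map(Y,BX)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
For any diagrams $X$ and $Y$, the spectrum $\map(X,Y)$ is a finite
homotopy limit of the spectra $\map(X(i),Y(j))$ with $i\le j$. So it is
enough to treat the case where $I$ is a point. Then (1) is clear. The
homotopy groups of $\map(X,BY)$ are finitely generated and annihilated
by $m$, which gives (2).

For (3), we have $\map(H\mbz/r,BX)=0$ for all $r\ge1$ by \eqref{lin} and
induction on $r$. Hence $m$ acts invertibly on $\map(H\mbz,BX)$. It also
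acts as zero, so this spectrum vanishes. The Postnikov tower of $Y$
builds it in finitely many steps from shifts of $H\mbz$ and of the
$H\mbz/r$, and (3) follows.
\end{proof}

The first extension result is the analogue of
\cite[Proposition~2.7]{ky}.

\begin{prop}\label{skeleta}
Every natural transformation $z\colon\id\to B\wedge-$ on $\mf(I)$
extends uniquely to a natural transformation on $\mg(I)$.
\end{prop}

\begin{proof}
Let $Y$ be of finite type. We first write $Y$ as a sequential homotopy
colimit of finite diagrams $Y_n$. Let $S_i$ be the finite diagram that
corepresents evaluation at $i\in I$, and put $Y_n=0$ for $n\ll0$.
Suppose that $Y_{n-1}\to Y$ has an $(n-1)$-connected cone $C$. Since $C$
is of finite type, there is a finite sum $P$ of diagrams $\Sigma^nS_i$
and a map $P\to C$ which is pointwise surjective on $\pi_n$. The homotopy
pullback $Y_n=Y\times_CP$ is an extension of $P$ by $Y_{n-1}$. Thus it
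is finite, and the map $i_n\colon Y_n\to Y$ has an $n$-connected cone.

For $Y'$ of finite type, the groups $[\Sigma Y_n,BY']$ are finite by
Lemma~\ref{basic}. So their $\varprojlim^1$ vanishes, and the Milnor
sequence gives
\begin{equation}\label{milnor}
[Y,BY']\cong\varprojlim_n\,[Y_n,BY'].
\end{equation}
The maps $B(i_n)z_{Y_n}$ are compatible because $z$ is natural. Hence
there is a unique map $z_Y\colon Y\to BY$ with $z_Yi_n=B(i_n)z_{Y_n}$ for
all $n$.

Any map $u\colon X\to Y$ from a finite diagram factors through some
$i_n$, and therefore $z_Yu=B(u)z_X$. This shows that $z_Y$ does not
depend on the choices, and that it is the given map when $Y$ is finite.
For $g\colon Y\to Y'$ in $\mg(I)$ we get
\[z_{Y'}\,g\,i_n=B(gi_n)\,z_{Y_n}=B(g)\,z_Y\,i_n\]
for all $n$. Thus $z_{Y'}g=B(g)z_Y$ by \eqref{milnor}.
\end{proof}

Let $[1]$ be the poset $\{0<1\}$. An object of $\ms(I\times[1])$ is an
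arrow $f=(X\to Y)$ of $I$-diagrams, and taking cones is a functor
$\Cone\colon\ms(I\times[1])\to\ms(I)$. It commutes with $B\wedge-$, and
we identify $\Cone(Bf)$ with $B\Cone(f)$.

\begin{lem}\label{cone}
Let $f=(X\to Y)$ and $f'=(X'\to Y')$ be arrows with $\map(Y,X')=0$. Then
$\Cone$ induces a bijection $[f,f']\to[\Cone f,\Cone f']$.
\end{lem}

\begin{proof}
The cone functor is left adjoint to $Z\mapsto(0\to Z)$. The fiber of the
unit $f'\to(0\to\Cone f')$ is the constant arrow at $X'$. Maps from $f$
to this constant arrow are the same as maps from $Y$ to $X'$. So we have
a fiber sequence
\[\map(Y,X')\lto\map(f,f')\lto\map(\Cone f,\Cone f').\qedhere\]
\end{proof}

The second extension result is the main step.

\begin{prop}\label{arrows}
Let $z\colon\id\to B\wedge-$ be a natural transformation on $\mf(I)$.
Then there is a natural transformation $z'\colon\id\to B\wedge-$ on
$\mf(I\times[1])$ such that $\Cone(z'_f)=z_{\Cone f}$ for all $f$.
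\end{prop}

\begin{proof}
Extend $z$ to $\mg(I)$ by Proposition~\ref{skeleta}. Call an arrow
$g=(X\to Y)$ \emph{mixed} if $X$ is finite and $Y$ is bounded. The cone
of a mixed arrow is of finite type. For mixed arrows $g$ and $g'$,
Lemmas~\ref{basic}(3) and \ref{cone} give a bijection
\[[g,Bg']\cong[\Cone g,B\Cone g'].\]
So there is a unique map $w_g\colon g\to Bg$ with
$\Cone(w_g)=z_{\Cone g}$. The same bijection shows that $w$ is natural
with respect to all maps between mixed arrows.

Now let $f=(X\to Y)$ be finite. We approximate it by the mixed arrows
\[f_N=(X\to\tau_{\le N}Y).\]
They form a tower, and both this tower and the maps $q_N\colon f\to f_N$
are functorial in $f$. The fiber of $q_N$ is $N$-connected, so the
connectivity of the fiber of $B(q_N)$ tends to infinity with $N$. By
Lemma~\ref{basic}(1), for each finite arrow $e$ the map
\begin{equation}\label{postnikov}
[e,Bf]\lto[e,Bf_N]\quad\text{is bijective for }N\gg0.
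\end{equation}
The maps $w_{f_N}q_N\colon f\to Bf_N$ are compatible as $N$ varies,
because $w$ is natural. Hence there is a unique map $z'_f\colon f\to Bf$
such that
\[B(q_N)\,z'_f=w_{f_N}\,q_N\quad\text{for all }N.\]

Let $u\colon e\to f$ be a map of finite arrows, with induced maps
$u_N\colon e_N\to f_N$. Then
\[B(q_N)\,z'_f\,u=w_{f_N}\,u_N\,q_N=B(u_N)\,w_{e_N}\,q_N
=B(u_Nq_N)\,z'_e=B(q_N)\,B(u)\,z'_e.\]
So $z'$ is natural by \eqref{postnikov}.

Finally, put $c_N=\Cone(q_N)\colon\Cone f\to\Cone f_N$. Applying $\Cone$
to the definition of $z'_f$ and using the naturality of $z$ on $\mg(I)$,
we find
\[B(c_N)\Cone(z'_f)=z_{\Cone f_N}\,c_N=B(c_N)\,z_{\Cone f}.\]
The fiber of $c_N$ is $N$-connected. Thus composition with $B(c_N)$ is
injective on $[\Cone f,B\Cone f]$ for $N\gg0$, and
$\Cone(z'_f)=z_{\Cone f}$.
\end{proof}

The conclusion of this proposition has the same form as its hypothesis,
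so we may iterate it.

\begin{prop}\label{cubes}
Let $z\colon\id\to B\wedge-$ be a natural transformation on $\mf$, and
let $F$ be a finite spectrum with $z_F=0$. Then
$z_{F\wedge\Sigma K}=0$ for every finite pointed simplicial complex $K$.
\end{prop}

\begin{proof}
Let $V$ be the set of vertices of $K$, and let $I\cong[1]^{|V|}$ be the
poset of all subsets of $V$. Taking cones in all directions gives the
total cone functor $\Tot\colon\mf(I)\to\mf$. For a cube $C$, the spectrum
$\Tot C$ is the cone of the map
\[\operatorname{hocolim}_{\sigma\ne V}C(\sigma)\lto C(V).\]
Applying Proposition~\ref{arrows} $|V|$ times, we obtain a natural
transformation $\bar z$ on $\mf(I)$ with $\Tot(\bar z_C)=z_{\Tot C}$.

For a nonempty upward closed subset $U\subseteq I$, let $F_U$ be the left
Kan extension along $U\to I$ of the constant diagram with value $F$. It
has the value $F$ on $U$ and is zero elsewhere. There is a canonical map
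$j_U\colon F_U\to F_I$. By adjunction, $[F_U,C]$ depends only on the
restriction of $C$ to $U$. Writing $|U|$ for the nerve, we get bijections
\begin{equation}\label{kan}
[F_U,BF_U]\xrightarrow{\ B(j_U)\circ-\ }[F_U,BF_I]\cong[F\wedge|U|_+,BF].
\end{equation}
We show in three steps that $\bar z$ vanishes on every $F_U$.

First let $U=\{V\}$. On cubes concentrated at $V$, the functor $\Tot$ is
evaluation at $V$, and it is fully faithful. Thus $z_F=0$ implies
$\bar z_{F_{\{V\}}}=0$.

Next let $U=I$. Naturality and the first step give
$\bar z_{F_I}\,j_{\{V\}}=0$. Under \eqref{kan}, composition with
$j_{\{V\}}$ is the restriction $[F\wedge|I|_+,BF]\to[F,BF]$. This is
bijective since $|I|$ is contractible. So $\bar z_{F_I}=0$.

For arbitrary $U$ we now have
$B(j_U)\,\bar z_{F_U}=\bar z_{F_I}\,j_U=0$. Hence $\bar z_{F_U}=0$ by
\eqref{kan}.

It follows that $z$ vanishes on $\Tot F_U$, which is the cone of the
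collapse map $F\wedge|U\setminus\{V\}|_+\to F$. Let $U$ consist of $V$
and the complements of the simplices of $K$. This set is upward closed,
and $|U\setminus\{V\}|$ is the barycentric subdivision of $K$. Therefore
$\Tot F_U\cong F\wedge\Sigma K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The element $b$ must be $z_S$. After subtracting $z_S\wedge-$, we assume
$z_S=0$ and have to show that $z=0$.

Suppose first that $B$ is torsion. Any finite spectrum $X$ is isomorphic
to $S^{-n}\wedge\Sigma K$ for some $n\ge1$ and some finite pointed
simplicial complex $K$. Write $z_{S^{-n}}=b_n\wedge S^{-n}$ with
$b_n\in\pi_0B$, and apply Proposition~\ref{cubes} to the natural
transformation $z-(b_n\wedge-)$ and $F=S^{-n}$. The complex $S^{n-1}$
gives $b_n=z_S=0$. Then the complex $K$ gives $z_X=0$.

Now let $B$ be arbitrary. For $m\ge1$, the cone $B/m$ of multiplication
by $m$ is torsion. By the first case, the composite of $z_X$ with
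$B\wedge X\to(B/m)\wedge X$ is zero. So $z_X$ is divisible by every $m$
in the finitely generated group $[X,B\wedge X]$, and $z_X=0$.

The last assertions are the case $B=S^t$, since $a\wedge-$ belongs to
$Z^t(\mf)$ for every $a\in\pi_{-t}S$.
\end{proof}

\begin{cor}\label{two}
Let $A$ and $B$ be finite spectra. Every natural transformation
$A\wedge-\to B\wedge-$ on $\mf$ has the form $u\wedge-$ for a unique map
$u\colon A\to B$.
\end{cor}

\begin{proof}
The functor $A\wedge-$ is left adjoint to $DA\wedge-$, where $DA$ is the
Spanier--Whitehead dual. Now apply the theorem to $DA\wedge B$.
\end{proof}

\begin{rem}
For perfect complexes over $\mbz$, the graded center has the component
$\prod_p\prod_{l\ge1}\mbz/p$ in degree one, given by almost split
sequences; see \cite[Proposition~3.6]{ky}. The step that fails there is
Lemma~\ref{basic}(3), because perfect complexes over $\mbz$ are
themselves bounded. The use of vanishing morphism groups to control a
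natural transformation is also familiar from Orlov's ample sequences
\cite{or}.
\end{rem}

\section{Thick subcategories of finite spectra}

Fix a prime $p$. Let $\mf_0$ be the category of finite $p$-local spectra.
For $n\ge1$, let $\mf_n$ be the full subcategory of those $X$ with
$K(n-1)_*X=0$. By the theorem of Hopkins and Smith \cite{hs}, these are
all the nonzero thick subcategories of $\mf_0$. For $n\ge1$ the objects
of $\mf_n$ are finite $p$-torsion spectra, so the homotopy groups of the
$p$-completed sphere $\widehat S_p$ act on $\mf_n$.

For $n\ge1$ there is a tower $\cdots\to M_2\to M_1$ in $\mf_n$ with
compatible maps $\iota_j\colon S\to M_j$. It consists of generalized
Moore spectra $S/(p^{a_0},v_1^{a_1},\dots,v_{n-1}^{a_{n-1}})$ whose
exponents all tend to infinity; see \cite[Proposition~4.22]{hst}. In any
finite range of dimensions, this tower eventually agrees with a tower of
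Moore spectra $S/p^k$. So for finite $X$ and $Y$ we have
\begin{equation}\label{moore}
[X,Y]\otimes\mbz_p\cong\varprojlim_j\,[X,M_j\wedge Y].
\end{equation}

\begin{prop}
There are isomorphisms of graded rings
\[Z^*(\mf_0)\cong\pi_{-*}S_{(p)}\qquad\text{and}\qquad
Z^*(\mf_n)\cong\pi_{-*}\widehat S_p\quad\text{for }n\ge1.\]
Moreover, every natural transformation $\id\to\Sigma^t$ on one of these
categories lies in the graded center.
\end{prop}

\begin{proof}
Let $z\colon\id\to\Sigma^t$ be a natural transformation on $\mf_n$.

For $n=0$ we may assume that $z$ vanishes on $S_{(p)}$, and we must show
that $z=0$. For $X\in\mf$ and $k\ge1$, consider the composite
\[X\lto X_{(p)}\xrightarrow{\ z\ }\Sigma^tX_{(p)}\lto
\Sigma^t(S/p^k)\wedge X.\]
It is natural in $X$ and vanishes for $X=S$, so it is zero by
Theorem~\ref{main}. Thus $z_{X_{(p)}}$ is divisible by all powers of $p$
in a finitely generated $\mbz_{(p)}$-module, and hence zero.

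Now let $n\ge1$. By \eqref{moore}, the compatible elements
$z_{M_j}\iota_j\in\pi_{-t}M_j$ define an element of
$\pi_{-t}\widehat S_p$. This construction is left inverse to the action
of $\pi_{-t}\widehat S_p$. So we may assume that $z_{M_j}\iota_j=0$ for
all $j$, and again we must show that $z=0$.

The maps $z_{M_j\wedge X}$ with $X\in\mf$ form a natural transformation
$M_j\wedge-\to\Sigma^tM_j\wedge-$. Corollary~\ref{two} gives
$z_{M_j\wedge X}=z_{M_j}\wedge X$. For $X\in\mf_n$ we conclude that
\[\Sigma^t(\iota_j\wedge X)\circ z_X
=z_{M_j\wedge X}\circ(\iota_j\wedge X)=(z_{M_j}\iota_j)\wedge X=0\]
for all $j$. Since $[X,\Sigma^tX]$ is a finite $p$-group, \eqref{moore}
implies $z_X=0$.
\end{proof}

\begin{cor}
Let $n\ge1$ and let $X$ be a finite spectrum of type $n$. No $v_n$-self
map of $X$ is a component of a natural transformation on $\mf_n$.
\end{cor}

\begin{proof}
A $v_n$-self map has nonzero degree and is not nilpotent. All elements of
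nonzero degree in $\pi_*\widehat S_p$ are nilpotent by Nishida's theorem
\cite{ni}.
\end{proof}

\section{The graded center of the category of all spectra}

A map $X\to Y$ in $\ms$ is \emph{phantom} if its composite with every map
from a finite spectrum to $X$ is zero. Phantom maps form an ideal, and
the composite of two of them vanishes \cite{cs,ne}. Let $\mn^*$ be the
ideal of those elements of $Z^*(\ms)$ all of whose components are
phantom.

\begin{prop}\label{modphantom}
A natural transformation $\id\to\Sigma^t$ on $\ms$ which vanishes on $S$
has phantom components. Consequently
\[Z^*(\ms)=\pi_{-*}S\oplus\mn^*\qquad\text{and}\qquad
\mn^*\cdot\mn^*=0.\]
The category of spectra modulo phantom maps has graded center
$\pi_{-*}S$.
\end{prop}

\begin{proof}
Suppose $z_S=0$. Then $z$ vanishes on $\mf$ by Theorem~\ref{main}. For
$u\colon F\to X$ with $F$ finite we get $z_Xu=\Sigma^t(u)z_F=0$, so $z_X$
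is phantom. Conversely, a phantom map with source $S$ is zero, and the
decomposition follows. The same argument applies to the category of
spectra modulo phantom maps, which contains $\mf$ as a full subcategory.
\end{proof}

It remains to ask whether $\mn^*$ is zero. Let $\hz=\prod_p\mbz_p$.

\begin{thm}\label{phantom}
There is an injective group homomorphism $\hz/\mbz\to\mn^1$. In
particular, the morphism $\pi_{-*}S\to Z^*(\ms)$ is not surjective.
\end{thm}

We first construct the homomorphism. It rests on the classical
description of phantom maps through rationalization and completion; see
\cite{mc}. Let $\iota\colon S\to S_\mbq$ be the rationalization, and put
$X_\mbq=S_\mbq\wedge X$. Recall that $\pi_*$ is an equivalence from
rational spectra to graded $\mbq$-vector spaces. Let
$E_X\colon X_\mbq\to X_\mbq$ be the map which is multiplication by $n$ on
$\pi_n$. It is natural in $X$ and satisfies
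\[E_{\Sigma X}=\Sigma E_X+\mathrm{id}.\]
The profinite completion $\widehat S$ fits into an exact triangle
\[S\lto\widehat S\lto C\xrightarrow{\ \partial\ }\Sigma S,\]
where $C$ is rational and $\pi_0C=\hz/\mbz$. For $c\in\hz$, let
$\bar c\colon S_\mbq\to C$ be the map sending $1$ to the class of $c$,
and put $\theta_c=\partial\bar c$. We define
\[\eta^c_X\colon X\xrightarrow{\ \iota\wedge X\ }X_\mbq
\xrightarrow{\ E_X\ }X_\mbq\xrightarrow{\ \theta_c\wedge X\ }\Sigma X.\]

\begin{lem}
The assignment $c\mapsto\eta^c$ induces a homomorphism
$\hz/\mbz\to\mn^1$.
\end{lem}

\begin{proof}
The map $\eta^c_X$ is natural in $X$, additive in $c$, and zero for
$c\in\mbz$. Since $\theta_c$ has degree one, $\theta_c\wedge\Sigma X$
corresponds to $-\Sigma(\theta_c\wedge X)$. The formula for
$E_{\Sigma X}$ therefore gives
\[\eta^c_{\Sigma X}=-\Sigma\eta^c_X+(\theta_c\iota)\wedge\Sigma X.\]
The last term vanishes because $\theta_c\iota\in\pi_{-1}S=0$. So
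$\eta^c\in Z^1(\ms)$. Finally $\eta^c_S\in\pi_{-1}S=0$, and thus
$\eta^c\in\mn^1$ by Proposition~\ref{modphantom}.
\end{proof}

To detect $\eta^c$ we need a spectrum with rational homotopy in two
degrees, on which the endomorphisms of its completion act by one and the
same scalar. Let $W$ be the localization of $S$ with respect to
$\bigvee_pKU/p$, that is, the product over all primes of the $K(1)$-local
spheres. It is a ring spectrum, and there is a ring map
$\widehat S\to W$. Since $S\to W$ is a localization and rational spectra
are acyclic, we have the following.
\begin{enumerate}
\item[(a)] Every endomorphism of $W$ is multiplication by an element of
$\pi_0W$.
\item[(b)] There are no nonzero maps from a rational spectrum to $W$.
\end{enumerate}
The homotopy groups of the $K$-local sphere are computed in
\cite[\S4]{bo}. After completion one obtains:
\begin{enumerate}
\item[(c)] $\pi_0W=\hz\cdot1\oplus\mbz/2$, and $\pi_{-1}W$ is a free
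$\hz$-module on one generator $\zeta$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{phantom}]
Put $\mba=\hz\otimes\mbq$. By (c) we have $\pi_0W_\mbq=\mba\cdot1$ and
$\pi_{-1}W_\mbq=\mba\cdot\zeta$. Let $R$ be the rational spectrum with
\[\pi_*R=\pi_*W_\mbq\,/\,(\mbq\cdot1\oplus\mbq\cdot\zeta).\]
Complete the canonical map $q\colon W\to R$ to an exact triangle
\[X\xrightarrow{\ j\ }W\xrightarrow{\ q\ }R
\xrightarrow{\ \delta\ }\Sigma X.\]
The classes $1$ and $\zeta$ lift to maps $v_0\colon S\to X$ and
$v_1\colon S^{-1}\to X$, and these form a basis of $\pi_*X_\mbq$. We will
show that $\eta^c_X=0$ implies $c\in\mbz$.

The map $\zeta=jv_1$ extends to a map $\widehat S\wedge S^{-1}\to W$
which sends $c$ to $c\zeta$. So $v_1$ extends to a morphism of exact
triangles. Its third component is a map $r\colon C\wedge S^{-1}\to R$
which sends the class of $c$ to $q(c\zeta)$, and which satisfies
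$\delta r=\pm\Sigma v_1\circ(\partial\wedge S^{-1})$. Hence
\[(\theta_c\wedge X)\circ(S_\mbq\wedge v_1)
=\Sigma v_1\circ(\theta_c\wedge S^{-1})
=\pm\,\delta\circ r\circ(\bar c\wedge S^{-1}).\]
The map $E_X$ sends $v_0$ to $0$ and $v_1$ to $-v_1$. Therefore
$(\theta_c\wedge X)E_X=\delta\mu$, where $\mu\colon X_\mbq\to R$ is given
by
\[\mu(v_0)=0\qquad\text{and}\qquad\mu(v_1)=\pm\,q(c\zeta).\]

Suppose that $\eta^c_X=\delta\mu(\iota\wedge X)$ is zero. Then
$\mu(\iota\wedge X)=q\phi$ for some map $\phi\colon X\to W$. By (b), the
map $\phi$ extends along $j$ to an endomorphism of $W$. By (a), this is
multiplication by an element of $\pi_0W$, whose image in $\mba$ we denote
by $a$. Evaluating $\mu(\iota\wedge X)=q\phi$ at $v_0$ gives $a\in\mbq$.
Evaluating at $v_1$ gives $a\equiv\pm c$ modulo $\mbq$. Thus $c$ lies in
$\mbq\cap\hz=\mbz$.
\end{proof}

\begin{rem}
The theorem shows that restriction $Z^*(\ms)\to Z^*(\mf)$ is split
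surjective but not injective. So the uniqueness in
Proposition~\ref{skeleta} does not carry over to all spectra and
arbitrary finite $B$. Our construction is confined to degree one, because
$[S_\mbq,\Sigma^tS]=0$ for $t\ne1$. We do not know whether $\mn^t=0$ for
$t\neq1$, nor whether the elements $\eta^c$ exhaust $\mn^1$.
\end{rem}

\end{document}
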